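# Quandle products embed in finite extensions of graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois proved that a quandle product of finitely many groups has a quasi-median Cayley graph and is an iterated semidirect product of graph products over possibly infinite graphs. We show that its Cayley graph is a gated subgraph of the Cayley graph of a single graph product over a finite graph. When the holonomy is finite, the quandle product is a virtual retract of a finite extension of this graph product. We deduce Genevois's conjecture on CAT(0) and cocompactly cubulated quandle products, and answer his questions on virtual specialness, residual finiteness and finiteness properties. In particular, every trickle group on a finite graph is virtually compact special, hence linear over $\mathbb Z$.

## 1. Introduction

### Definitions

An *oposet* is a poset $(I,\le)$ with a symmetric irreflexive relation $\perp$ such that orthogonal elements are incomparable and $i\le j\perp k$ implies $i\perp k$. We write $i\sim j$ if $i<j$, $j<i$ or $i\perp j$. **Throughout, $I$ is finite**, of cardinality $n\ge2$.

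A *quandle system* [G25] consists of non-trivial groups $G_i$ ($i\in I$), called the *factors*, and a left action of each $G_j$ on $\bigsqcup_{i<j}G_i$. Each $b\in G_j$ maps each $G_i$ with $i<j$ isomorphically onto a factor $G_{b\cdot i}$. Two conditions are required:

* **(Q1)** the permutation $i\mapsto b\cdot i$ of $I_{<j}=\{i:i<j\}$ preserves $\le$ and $\perp$;
* **(Q2)** $c\cdot(b\cdot a)=(c\cdot b)\cdot(c\cdot a)$ for $a\in G_i$, $b\in G_j$, $c\in G_k$ with $i<j<k$.

The *quandle product* $Q$ is the quotient of the free product of the factors by the relations
$$ab=ba\quad(i\perp j),\qquad bab^{-1}=b\cdot a\quad(i<j),\qquad\text{for } a\in G_i,\ b\in G_j.$$
The element written $b*a$ in [G25] is our $b^{-1}\cdot a$.

A *holonomy isomorphism* is a possibly empty composition of maps $G_i\to G_{b\cdot i}$, $a\mapsto b\cdot a$. Those from $G_i$ to itself form a group $\mathrm{Hol}(i)\le\mathrm{Aut}(G_i)$. The holonomy is *trivial*, or *finite*, if every $\mathrm{Hol}(i)$ is. Two indices are in the same *holonomy class* if a holonomy isomorphism connects their factors.

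Examples include graph products, semidirect products and cactus groups. The trickle groups of Bellingeri, Godelle and Paris [BGP] are the quandle products of cyclic groups with trivial holonomy [G25, Theorem 1.4].

### Previous results

Genevois [G25, Theorems 1.1–1.3] proved that $\mathrm{Cay}(Q,\bigcup G_i)$ is quasi-median, and that $Q=H_1\rtimes(H_2\rtimes(\cdots\rtimes H_k))$ for graph products $H_\ell$ over graphs that may be infinite. For trivial holonomy, he showed that $Q$ inherits from its factors proper actions on median graphs, locally finite median Cayley graphs, and a-T-menability.

He conjectured that, for trivial holonomy, $Q$ also inherits being CAT(0) and being cocompactly cubulated [G25, Conjecture 9.7]. He asked the same about residual finiteness and type $\mathrm F_m$, and asked whether quandle products of finite groups are virtually compact special [G25, §9]. Residual finiteness of trickle groups was asked about in [BGP, Question (3)].

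To our knowledge, answers were available only for particular families.

* Graph products preserve residual finiteness [Gr], being CAT(0) or cocompactly cubulated [G17], linearity over $\mathbb C$ [BN], and virtual compact specialness [HWY].
* Cactus groups of finite Coxeter groups virtually embed in right-angled Coxeter groups [Mo, Yu]. The classical and virtual cactus groups are virtually compact special [G25a, Dh].
* Needham [Ne] characterised residually finite graph-wreath products.
* Gobet [Go] recently proved that trickle groups on finite complete graphs are linear. He notes that his representation has no obvious extension to other trickle graphs.

### New results

**Theorem A.** *Let $Q$ be a quandle product of $n$ arbitrary groups. There exist a graph $\Gamma$ with at most $n^{2n+1}$ vertices, a graph product $W$ over $\Gamma$ whose vertex groups $G_v$ are copies of the factors, a group $F\le \mathrm{Aut}(W)$ permuting the vertex groups, and an injective homomorphism*
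$$\Phi:Q\to E:=W\rtimes F,\qquad g\mapsto(\kappa(g),f_g),$$
*with the following properties.*

1. *The map $\kappa$ is an isomorphism from $\mathrm{Cay}(Q,\bigcup G_i)$ onto a gated subgraph of $\mathrm{Cay}(W,\bigcup G_v)$.*
2. *$\Phi(Q)$ is a retract of a subgroup of index $|F|$ in $E$.*
3. *$F$ is finite if and only if the holonomy is finite. In that case $|F|\le n!\,n^{2n^2}\prod_i|\mathrm{Hol}(i)|$.*

Part 1 strengthens the quasi-median theorem of [G25] for finite $I$. For finite holonomy, parts 2 and 3 replace the tower of graph products by one graph product over a finite graph and one finite group.

**Theorem B.** *Suppose that the holonomy is finite.*

1. *If every $G_i\rtimes\mathrm{Hol}(i)$ is CAT(0), respectively cocompactly cubulated, then so is $Q$.*
2. *If every $G_i$ is virtually compact special, then so is $Q$.*

The trivial-holonomy case of part 1 is Genevois's conjecture. Finite groups and cyclic groups have finite automorphism groups, and virtually compact special groups are linear over $\mathbb Z$ [HW]. So part 2 gives the following.

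**Corollary C.** *A quandle product of finitely many finite or cyclic groups is virtually compact special, linear over $\mathbb Z$, and residually finite. This applies to every trickle group on a finite graph, and in particular to the cactus group of every Coxeter system of finite rank.*

The next result needs no hypothesis on the holonomy.

**Theorem D.** *$Q$ is residually finite if and only if, for every $i$, the $\mathrm{Hol}(i)$-invariant finite-index normal subgroups of $G_i$ have trivial intersection. In particular, if the factors are finitely generated or the holonomy is finite, then $Q$ is residually finite if and only if its factors are.*

**Corollary E.** *Suppose that the holonomy is finite. Let $\mathcal P$ be a property preserved by graph products over finite graphs, by retracts, and by finite-index subgroups and overgroups. Then $Q$ has $\mathcal P$ if and only if every factor does.*

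Such properties include types $\mathrm F_m$ and $\mathrm{FP}_m$ [A94, A96, Co], linearity over $\mathbb C$ [BN], and virtual torsion-freeness [JS]. They also include a-T-menability and acting properly on a median graph [G17], so these parts of [G25, Theorem 1.3] extend to finite holonomy.

### Method and credit

The group $G_j$ acts naturally only on the indices $i\sim j$. The main step is to extend these partial symmetries to an action of $Q$ on a *finite* graph containing $(I,\sim)$ as an induced subgraph. We use an orthogonality graph over a finite field. The representation involved is a variant of the real representation of mock reflection groups in [DJS, §6], also studied in [Yu].

Given this action, the embedding follows the pattern used for cactus groups in [Mo, Yu]. The retraction is a form of the canonical completion of Haglund and Wise [HW]; see [G23] for a quasi-median version. The space in §6 is in the spirit of the constructions for graph products in [JS, G17]. The proofs of Theorems A, B and D use no results from [G25].

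## 2. Graph products

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $W$ be the graph product of non-trivial groups $G_v$ ($v\in V$). For $\Lambda\subset V$ put $W_\Lambda=\langle G_v:v\in\Lambda\rangle$. Let $\phi=(\phi_v):W\to\prod_vG_v$ be the natural homomorphism.

A *letter of type $v$* is a non-trivial element of $G_v$. A *swap* exchanges two consecutive letters of adjacent types. A word is *reduced* if no sequence of swaps makes two letters of the same type consecutive. We use Green's normal form theorem [Gr, HsW]:

> The reduced words are exactly the shortest words for the elements they represent. Two reduced words for the same element differ by swaps.

It has the following standard consequences.

* **(N1)** Reduced words for elements of $W_\Lambda$ involve only types in $\Lambda$.
* **(N2)** If a reduced word is multiplied on the right by a letter of type $u$, then a reduced word for the product is obtained by appending that letter, or by changing or deleting one letter of type $u$.
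* **(N3)** For $v\in\Lambda$ we have $W_\Lambda=W_{\Lambda\setminus v}*_L(L\times G_v)$, where $L=W_{\Lambda\cap\mathrm{lk}(v)}$.

Call a non-empty set $C\subset W$ *gated* if, whenever $c,c'\in C$ and $s_1\cdots s_m$ is a reduced word for $c^{-1}c'$ with $s_k$ of type $v_k$, we have
$$cs_1\cdots s_{k-1}G_{v_k}\subset C\qquad(1\le k\le m).$$
This is equivalent to the usual notion in the quasi-median graph $\mathrm{Cay}(W,\bigcup G_v)$ [G17, Proposition 2.6], but we use only the definition just given. By (N1), all cosets $wW_\Lambda$ are gated.

**Lemma 2.1.** *If $C\subset wW_\Lambda$ is gated and $\Lambda\ne\emptyset$, then $C=\bigcap_{v\in\Lambda}CW_{\Lambda\setminus v}$.*

*Proof.* The right side contains $C$ and lies in $wW_\Lambda$. Let $x\in wW_\Lambda\setminus C$. Choose $c\in C$ minimising the length of a reduced word $s_1\cdots s_m$ for $c^{-1}x$, and let $v\in\Lambda$ be the type of $s_1$. By minimality, $cs_1\notin C$.

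For any $a\in W_{\Lambda\setminus v}$, repeated use of (N2) shows that $c^{-1}xa$ has a reduced word starting with $s_1$. Since $C$ is gated, $xa\notin C$. Hence $x\notin CW_{\Lambda\setminus v}$. ∎

## 3. Extending the partial actions

Let $q$ be the least power of $2$ with $q\ge\binom n2+2$. Then $q\le n^2$. Let $U=\mathbb F_q^I$, with basis $(e_i)$. For $t\in\mathbb F_q$ define a symmetric bilinear form on $U$ by
$$B(e_i,e_j)=\begin{cases}1&\text{if } i=j,\\0&\text{if } i\sim j,\\t&\text{otherwise.}\end{cases}$$

Put $U_j=\mathrm{span}(e_i:i<j)$. The Gram determinant of $U_j$ is a polynomial in $t$ with constant term $1$ and degree at most $|I_{<j}|$. Since $\sum_j|I_{<j}|\le\binom n2<q-1$, we can fix $t\neq0$ for which none of these determinants vanishes. Then
$$U=U_j\oplus U_j^\perp\qquad\text{for every }j.$$

For $b\in G_j$, let $\rho(b)$ be the linear map that sends $e_i$ to $e_{b\cdot i}$ for $i<j$ and is the identity on $U_j^\perp$. By (Q1), it is an isometry of $B$.

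**Lemma 3.1.** *For $b\in G_j$, the map $\rho(b)$ fixes $e_k$ whenever $k\ge j$ or $k\perp j$. Moreover, $\rho$ extends to a representation of $Q$.*

*Proof.* If $k\ge j$, then $k>i$ for all $i<j$. If $k\perp j$, then $k\perp i$ for all $i<j$. In both cases $e_k\in U_j^\perp$, which proves the first assertion.

Clearly $\rho$ is a homomorphism on each factor. Let $b\in G_j$, $c\in G_k$ and $\theta=\rho(c)$. Since $\theta$ is an isometry, $\theta\rho(b)\theta^{-1}$ is the unique linear map that is the identity on $(\theta U_j)^\perp$ and sends $\theta e_i$ to $\theta e_{b\cdot i}$ for all $i<j$.

If $j\perp k$, then $\theta$ fixes every $e_i$ with $i<j$, because $i\perp k$. So $\theta\rho(b)\theta^{-1}=\rho(b)$.

If $j<k$, then $c$ maps $I_{<j}$ onto $I_{<c\cdot j}$ by (Q1), so $\theta U_j=U_{c\cdot j}$. For $i<j$, the conjugate sends $e_{c\cdot i}$ to $e_{c\cdot(b\cdot i)}$, which equals $e_{(c\cdot b)\cdot(c\cdot i)}$ by (Q2). So $\theta\rho(b)\theta^{-1}=\rho(c\cdot b)$. ∎

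For $b\in G_j$, let $\alpha(b)$ be the permutation of $\mathcal G=\bigsqcup_{i\in I}G_i$ given by $a\mapsto b\cdot a$ on the factors with $i<j$, and by the identity on the other factors.

This defines an action $\alpha$ of $Q$ on $\mathcal G$. Indeed, let $b\in G_j$ and $c\in G_k$. If $j\perp k$, then $I_{<j}\cap I_{<k}=\emptyset$, so $\alpha(b)$ and $\alpha(c)$ commute. If $j<k$, then $\alpha(c)\alpha(b)\alpha(c)^{-1}$ is supported on the factors below $c\cdot j$, where it agrees with $\alpha(c\cdot b)$ by (Q2).

Each $\alpha(g)$ maps factors to factors by holonomy isomorphisms. In particular, $\alpha$ induces an action on $I$.

Let $Q$ act diagonally on $I\times U$ and on $\mathcal G\times U$. We define the objects of Theorem A as follows.

* $V\subset I\times U$ is the union of the $Q$-orbits of the points $(i,e_i)$. Thus $|V|\le nq^n\le n^{2n+1}$.
* $\Gamma$ is the graph on $V$ in which $(i,x)$ and $(j,y)$ are adjacent when $B(x,y)=0$. It has no loops, since $B(x,x)=1$ for every vertex $(i,x)$.
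* The vertex group at $(i,x)$ is $G_i\times\{x\}$, and $W$ is the resulting graph product.

The group $Q$ acts on $\Gamma$ by automorphisms, and compatibly on the vertex groups. This gives a homomorphism $f:Q\to\mathrm{Aut}(W)$, $g\mapsto f_g$. Let $F$ be its image.

Identify $i$ with the vertex $(i,e_i)$, and $G_i$ with the vertex group there. Since $t\ne0$,
$$i,j\in I\text{ are adjacent in }\Gamma\iff i\sim j. \tag{1}$$
By Lemma 3.1, for $a\in G_i$ and $b\in G_j$,
$$f_b(a)=\begin{cases}b\cdot a&\text{if } i<j,\\ a&\text{if } i\ge j\text{ or }i\perp j.\end{cases} \tag{2}$$

## 4. Proof of Theorem A

### The homomorphism

For $b\in G_j$ set $\Phi(b)=(b,f_b)\in W\rtimes F$. By (2), this is a homomorphism on each factor. By (1) and (2), the images of orthogonal factors commute. If $a\in G_i$, $b\in G_j$ and $i<j$, then
$$\Phi(b)\Phi(a)=\big(b\,(b\cdot a),\,f_{ba}\big),\qquad \Phi(b\cdot a)\Phi(b)=\big((b\cdot a)\,b,\,f_{(b\cdot a)b}\big).$$
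These are equal, because $b\cdot i$ and $j$ are adjacent in $\Gamma$ and $ba=(b\cdot a)b$ in $Q$. So $\Phi$ extends to a homomorphism $g\mapsto(\kappa(g),f_g)$, and
$$\kappa(gh)=\kappa(g)\,f_g(\kappa(h)). \tag{3}$$

Let $E$ act on the set $W$ by $(w,f)x=wf(x)$, and put $C=\kappa(Q)$. By (3), $\Phi(Q)$ preserves $C$ and acts transitively on it.

### Injectivity and part 1

Let $a_1\cdots a_m$ be a word for $g\in Q$, with $1\ne a_k\in G_{i_k}$. Put $g_k=a_1\cdots a_k\in Q$. The *development* of the word is the word $\hat a_1\cdots\hat a_m$ in $W$, where $\hat a_k=f_{g_{k-1}}(a_k)$. By (3), its prefix of length $k$ represents $\kappa(g_k)$.

Since $a_k$ fixes the vertex $i_k$, the types of $\hat a_k$ and $\hat a_{k+1}$ are the images under $g_k$ of the vertices $i_k$ and $i_{k+1}$. So these types are equal exactly when $i_k=i_{k+1}$. By (1), they are adjacent exactly when $i_k\sim i_{k+1}$.

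*Every swap in a development lifts.* Suppose that $i_k\sim i_{k+1}$. Write $a=a_k$ and $b=a_{k+1}$, and set
$$(b',a')=\begin{cases}(b,\ a)&\text{if } i_k\perp i_{k+1},\\(b,\ b^{-1}\cdot a)&\text{if } i_k<i_{k+1},\\(a\cdot b,\ a)&\text{if } i_k>i_{k+1}.\end{cases}$$
In each case $ab=b'a'$ in $Q$, and (2) gives $f_a(b)=b'$ and $f_{b'}(a')=a$. So replacing $ab$ by $b'a'$ gives another word for $g$. Its development is the old one with $\hat a_k$ and $\hat a_{k+1}$ swapped.

Now take a shortest word for $g$. If its development were not reduced, lifting swaps would give a word for $g$ of the same length with two consecutive letters in one factor. That word could be shortened, a contradiction.

Hence $g$ and $\kappa(g)$ have the same word length. By (3), $\kappa(g)^{-1}\kappa(h)=f_g(\kappa(g^{-1}h))$, and $F$ preserves word length. So $\kappa$ is an isometric embedding of Cayley graphs. In particular, $\kappa$ and $\Phi$ are injective.

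By the normal form theorem and the lifting of swaps, *every* reduced word $s_1\cdots s_m$ for $\kappa(g)$ is the development of a word for $g$. If $s_k$ has type $v_k$, then
$$s_1\cdots s_{k-1}G_{v_k}=\kappa(g_{k-1})f_{g_{k-1}}(G_{i_k})=\kappa(g_{k-1}G_{i_k})\subset C.$$
This is the gatedness condition for $c=1$. Since $\Phi(Q)$ is transitive on $C$ and $F$ preserves reduced words, $C$ is gated.

### Part 2

For $c\in C$ and $s\in G_v$, put
$$c\bullet s=\begin{cases}cs&\text{if } cG_v\subset C,\\ c&\text{otherwise.}\end{cases}$$
This is a right action of $G_v$ on $C$.

Let $u$ and $v$ be adjacent, suppose that $cG_u\subset C$, and let $1\ne s\in G_u$. We claim that $csG_v\subset C$ if and only if $cG_v\subset C$. If $csG_v\subset C$, choose $1\neq s'\in G_v$. Then $c$ and $css'$ lie in $C$, and $s's$ is a reduced word for $ss'$. Gatedness gives $cG_v\subset C$. The converse follows by exchanging $c$ and $cs$.

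By the claim and its counterpart with $u,v$ exchanged, the actions of $G_u$ and $G_v$ commute. Hence $\bullet$ extends to a right action of $W$ on $C$. It satisfies
$$1\bullet c=c,\qquad \Phi(g)(c\bullet w)=(\Phi(g)c)\bullet f_g(w)\qquad(c\in C,\ w\in W,\ g\in Q).$$
The first identity follows from gatedness by reading a reduced word for $c$. The second holds when $w$ is a letter, since $\Phi(g)$ preserves $C$, and hence for all $w$.

Let $R=\{w\in W:1\bullet w=1\}$. For $r\in R$, the second identity gives $\kappa(g)\bullet f_g(r)=\kappa(g)$. Therefore
$$\Phi(g)\,r\,\Phi(g)^{-1}=\kappa(g)f_g(r)\kappa(g)^{-1}\in R,$$
so $\Phi(Q)$ normalises $R$.

By the first identity, every $w\in W$ can be written uniquely as $rc$ with $r\in R$ and $c\in C$, where $c=1\bullet w$. So $(r,g)\mapsto r\kappa(g)$ is a bijection $R\times Q\to W$. It follows that $R\cap\Phi(Q)=1$, and that $R\rtimes\Phi(Q)$ acts simply transitively on $W=E/F$. This subgroup therefore has index $|F|$ in $E$, and it retracts onto $\Phi(Q)$.

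### Part 3

The subgroup of $\alpha(Q)$ acting trivially on $I$ embeds in $\prod_i\mathrm{Hol}(i)$, and $|\rho(Q)|\le q^{n^2}\le n^{2n^2}$. Since $f$ factors through $(\alpha,\rho)$, the stated bound follows.

Conversely, by (2), every element of $\mathrm{Hol}(i)$ is the restriction to $G_i$ of an element of $F$. So the holonomy is finite if $F$ is. ∎

## 5. Algebraic consequences

*Proof of Corollary E.* If the factors have $\mathcal P$, then so do $W$, $E$, $R\rtimes\Phi(Q)$ and $Q$, in that order.

Conversely, $Q_0=\ker f$ has finite index in $Q$, and $\kappa$ is a homomorphism on $Q_0$. The homomorphism $\phi_i\circ\kappa:Q_0\to G_i$ is the identity on the finite-index subgroup $G_i\cap Q_0$ of $G_i$. The preimage of $G_i\cap Q_0$ has finite index in $Q$ and retracts onto $G_i\cap Q_0$. So $G_i$ has $\mathcal P$ if $Q$ does. ∎

*Proof of Theorem D.* Holonomy isomorphisms are restrictions of inner automorphisms of $Q$. So every finite-index normal subgroup of $Q$ meets $G_i$ in a $\mathrm{Hol}(i)$-invariant finite-index normal subgroup. This proves necessity.

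For sufficiency, let $1\ne g\in Q$, and let $s_1\cdots s_m$ be a reduced word for $\kappa(g)$, so that $m\ge1$. Choose a representative $i$ of each holonomy class. Using holonomy isomorphisms, transport to $G_i$ those $s_k$ that lie in copies of factors in this class. Choose a $\mathrm{Hol}(i)$-invariant finite-index normal subgroup $N_i\le G_i$ containing none of the resulting elements.

For a holonomy isomorphism $\theta:G_i\to G_j$, the subgroup $N_j=\theta(N_i)$ does not depend on $\theta$. Taking copies, we obtain finite-index normal subgroups $N_v\le G_v$ ($v\in V$) that are permuted by $F$ and contain no $s_k$.

Let $\overline W$ be the graph product of the finite groups $G_v/N_v$. It is residually finite [Gr, HsW]. The image $\overline F$ of $F$ in $\mathrm{Aut}(\overline W)$ permutes a finite generating set, so it is finite. Hence $\overline W\rtimes\overline F$ is residually finite. The image of $g$ in this group is non-trivial, because $s_1\cdots s_m$ remains reduced. So $Q$ is residually finite.

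Finally, if $G_i$ is finitely generated or $\mathrm{Hol}(i)$ is finite, then a finite-index normal subgroup of $G_i$ has finitely many images under $\mathrm{Hol}(i)$. Their intersection is invariant, normal and of finite index. This gives the last assertion. ∎

## 6. Nonpositive curvature

An action is *geometric* if it is isometric, proper and cocompact. We use the gluing theorem [BH, II.11.1]: gluing two CAT(0) spaces along isometric complete convex subspaces gives a CAT(0) space in which both are isometrically embedded.

### 6.1. A space for the graph product

Suppose that for each $v\in V$ we are given:

* a proper CAT(0) space $Y_v$ containing the set $G_v$, with distinct elements of $G_v$ at distance at least $1$;
* a finite-index subgroup $K_v\le G_v$ acting geometrically on $Y_v$, extending left multiplication on $G_v$.

Put $W_0=\phi^{-1}(\prod K_v)$, a finite-index subgroup of $W$. Give $\Pi=\prod_vY_v$ the $\ell^2$ metric $d_\Pi$.

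A *prism* is a coset $P=wW_\sigma$, where $\sigma\subset V$ is a clique, meaning a possibly empty set of pairwise adjacent vertices. The map $\phi$ is injective on each prism, and each prism lies in only finitely many prisms. Set
$$\Pi(P)=\{y\in\Pi:\ y_v=\phi_v(w)\text{ for all }v\notin\sigma\}\cong\prod_{v\in\sigma}Y_v.$$

Let $Y$ be the set of pairs $(P,y)$ such that $P=wW_\sigma$ is a prism, $y\in\Pi(P)$, and $y_v\notin G_v$ for all $v\in\sigma$. We identify $w\in W$ with $(\{w\},\phi(w))$. For any subset $C\subset W$ put
$$Y(C)=\{(P,y)\in Y:P\subset C\}.$$
This operation commutes with intersections.

If $P$ is a prism and $y\in\Pi(P)$, there is exactly one prism $P'\subset P$ with $(P',y)\in Y$, namely
$$P'=\{p\in P:\ \phi_v(p)=y_v\text{ whenever }y_v\in G_v\}. \tag{4}$$
So projection identifies $Y(P)$ with $\Pi(P)$, and $Y$ is obtained by gluing these products along inclusions of prisms.

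Let $C$ be gated. A *$C$-chain* is a finite sequence of points in which any two consecutive points lie in a common $Y(P)$, for a prism $P\subset C$. Its length is the sum of the $d_\Pi$-distances between the projections of consecutive points. By gatedness, any two points of $Y(C)$ are joined by a $C$-chain. Let $d_C$ be the infimum of the lengths of such chains, and put $d=d_W$. The group $W_0$ acts on $Y$ by $g(P,y)=(gP,\phi(g)y)$, preserving $d$.

**Lemma 6.1.**

1. *Each $x=(P,y)$ has an $\varepsilon(x)>0$ with the following property. If $x'=(P',y')$ and $d(x,x')<\varepsilon(x)$, then $P\subset P'$ and $d_C(x,x')=d_\Pi(y,y')$ for every gated $C\supset P'$.*
2. *$(Y,d)$ is a proper metric space on which $W_0$ acts geometrically.*
3. *For gated $C$, the set $Y(C)$ is closed in $Y$, is complete for $d_C$, and lies in a bounded neighbourhood of $C$.*
4. *If $C\subset D$ are gated, $(Y(D),d_D)$ is geodesic, and $Y(C)$ is convex in it, then $d_C=d_D$ on $Y(C)$.*

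*Proof.* (1) Write $P=wW_\sigma$. Choose $0<\varepsilon(x)\le1$ smaller than the distance from $y_v$ to $G_v$ for each $v\in\sigma$. Take a chain $(P_k,y^k)$ from $x$ to $x'$ of length less than $\varepsilon(x)$. Every $y^k$ is within less than $\varepsilon(x)$ of $y$. So whenever $y^k_v\in G_v$, we have $v\notin\sigma$ and $y^k_v=\phi_v(w)$.

Suppose inductively that $P\subset P_{k-1}$. Applying formula (4) in a prism containing $P_{k-1}$ and $P_k$ gives $P\subset P_k$. Thus $P\subset P'$, and the pair $x,x'$ is itself a $C$-chain. No chain is shorter, by the triangle inequality in $\Pi$.

(2) By part 1, $d$ is a metric, and a small closed ball about $x$ is a union of compact balls in the finitely many $Y(P')$ with $P'\supset P$. So $Y$ is a locally compact length space.

There is $r$ such that every point $(P,y)$ is within distance $r$, in $Y(P)$, of an element of $P$. Since $W_0$ has finitely many orbits on $W$ and each element lies in finitely many prisms, the action is cocompact. A locally compact metric space with a cocompact isometry group is complete. So $Y$ is proper, by the Hopf–Rinow theorem.

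If $g\in W_0$ and $d(x,gx)<\varepsilon(x)$, then $gP=P$ by part 1. The map $\phi$ is injective on the stabiliser $wW_\sigma w^{-1}$ of $P$, and $\prod K_v$ acts properly on $\Pi$. So there are only finitely many such $g$, and the action is proper.

(3) Part 1 shows that the complement of $Y(C)$ is open. A $d_C$-Cauchy sequence therefore converges for $d$ to a point of $Y(C)$, and by part 1 it converges for $d_C$ as well. Every point of $Y(C)$ is within distance $r$ of $C$.

(4) By compactness, a $d_D$-geodesic in $Y(C)$ can be subdivided so that, of any two consecutive points, one is within less than $\varepsilon(x)$ of the other point $x$. Part 1 then gives $d_C\le d_D$. The reverse inequality is clear. ∎

**Proposition 6.2.** *$Y$ is CAT(0), and $Y(C)$ is convex for every gated $C\subset W$.*

*Proof.* We prove the following by induction on $|\Lambda|$: for every coset $D$ of $W_\Lambda$, the space $(Y(D),d_D)$ is CAT(0), and $Y(C)$ is convex in it for every gated $C\subset D$. If $\Lambda=\emptyset$, then $Y(D)$ is a point. Otherwise, take any $v\in\Lambda$ and put
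$$A=W_{\Lambda\setminus v},\qquad L=W_{\Lambda\cap\mathrm{lk}(v)},\qquad S=L\times G_v.$$

*Step 1: $Y(wS)$ is isometric to $Y(wL)\times Y_v$.* The prisms in $wS$ are the sets $Pa$ and $PG_v$, where $P\subset wL$ is a prism and $a\in G_v$. The isometries $Y(PG_v)\cong Y(P)\times Y_v$ are compatible with inclusions, so they give a bijection $Y(wS)\to Y(wL)\times Y_v$.

By Minkowski's inequality, $d_{wS}$ is at least the product metric. Conversely, combine a chain of length $\ell$ in $Y(wL)$ with a proportionally subdivided geodesic of length $\ell'$ in $Y_v$. This gives a chain of length $\sqrt{\ell^2+\ell'^2}$. So the metrics agree, and $Y(wS)$ is CAT(0) by induction.

*Step 2: $Y(D)$ is CAT(0).* By (N3), the cosets of $A$ and $S$ in $D$ are the vertices of a Bass–Serre tree. Two of them meet exactly when they are adjacent, and they then meet in a coset of $L$. Every prism in $D$ lies in one of them.

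So $(Y(D),d_D)$ is obtained by gluing the spaces $Y(wA)$ and $Y(wS)$ along the spaces $Y(wL)$, following this tree. Each $(Y(wL),d_{wL})$ is complete. It is convex and isometrically embedded in $Y(wS)$ by Step 1, and in $Y(wA)$ by induction and Lemma 6.1(4).

Apply the gluing theorem one vertex at a time. The union over any finite subtree is CAT(0) and embeds isometrically in the union over any larger finite subtree. Hence $Y(D)$ is CAT(0), and the union of the vertex spaces over any subtree is convex.

*Step 3: $Y(C)$ is convex.* Consider the vertices $cA$ with $c\in C$, and the vertices $cS$ with $cG_v\subset C$. Following reduced words between elements of $C$ shows that these vertices span a subtree. The union $Z_v$ of the corresponding vertex spaces is therefore convex.

Every prism in $C$ lies in one of these cosets. Each of these cosets lies in $CA$, because $cS=cG_vL$. Hence
$$Y(C)\subset Z_v\subset Y(CW_{\Lambda\setminus v}).$$
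This holds for every $v\in\Lambda$. By Lemma 2.1, $Y(C)=\bigcap_{v\in\Lambda}Z_v$, which is convex. ∎

Suppose that each $Y_v$ is a CAT(0) cube complex and that $G_v$ consists of vertices. Then each $\Pi(P)$ is a convex subcomplex of $\Pi$. So $Y$ is a cube complex, $d$ is its usual metric, and each $Y(C)$ is a subcomplex.

For the rest of this section, $W$, $F$, $E$ and $C=\kappa(Q)$ are as in Theorem A, and $F$ is finite.

### 6.2. Proof of Theorem B(1)

For a representative $i$ of each holonomy class, let $G_i\rtimes\mathrm{Hol}(i)$ act geometrically on a CAT(0) space $X_i$. This space is necessarily proper. The finite group $\mathrm{Hol}(i)$ fixes a point $o$ [BH, II.2.8]. In the cubical case, we subdivide once and take $o$ to be a vertex.

For each $g\in G_i$, attach a unit segment to $X_i$ at $go$, and name its free endpoint $g$. This gives a proper CAT(0) space $Y_i\supset G_i$. The group $G_i\rtimes\mathrm{Hol}(i)$ acts on it geometrically, and acts on the subset $G_i$ by $(g,h)x=gh(x)$.

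For each vertex $v=(j,x)$ with $j$ in the class of $i$, identify $G_v$ with $G_i$ by a holonomy isomorphism. Put $Y_v=Y_i$ and $K_v=G_v$, so that $W_0=W$.

Under these identifications, each $f\in F$ maps $G_v$ to $G_{f(v)}$ by an element of $\mathrm{Hol}(i)$. The same element gives an isometry $Y_v\to Y_{f(v)}$. Thus $(\prod G_v)\rtimes F$, and hence $E$, acts isometrically on $\Pi$, and $\phi:W\to\Pi$ is $E$-equivariant.

The formula $e(P,y)=(eP,ey)$ now extends the action of $W$ on $Y$ to an isometric action of $E$, which is cubical in the cubical case. It is geometric because $[E:W]$ is finite.

The subgroup $\Phi(Q)$ preserves the closed convex subspace $Y(C)$ and is transitive on $C$. By Lemma 6.1(3), it acts geometrically on $Y(C)$. ∎

### 6.3. Proof of Theorem B(2)

By [HW], a group is virtually compact special exactly when some finite-index subgroup is the fundamental group of a compact nonpositively curved cube complex admitting a local isometry to the Salvetti complex of a finite graph $\Delta$.

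Equivalently, that subgroup acts freely and geometrically on a CAT(0) cube complex, preserving a *special labelling*. This is a labelling of the oriented edges by symbols $\delta^{\pm1}$, with $\delta$ a vertex of $\Delta$, such that:

* reversing an edge inverts its label, and parallel sides of a square have the same label;
* distinct edges leaving a vertex have distinct labels;
* two edges leaving a vertex span a square if and only if the corresponding vertices of $\Delta$ are adjacent.

For each $v\in V$, choose such a subgroup $K_v\le G_v$, complex $X_v$ and graph $\Delta_v$. No compatibility with the holonomy is needed.

Choose a $K_v$-equivariant map from $G_v$ to the vertex set of $X_v$. Form $Y_v$ by adding each $g\in G_v$ as a new vertex, with an edge oriented from $g$ to its image. Label each of the finitely many orbits of new edges by its own new isolated vertex of $\Delta_v$. The action of $K_v$ is still free and geometric, and the labelling is still special.

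Let $\Delta$ be the disjoint union of the graphs $\Delta_v$, with all edges added between $\Delta_u$ and $\Delta_v$ whenever $u$ and $v$ are adjacent in $\Gamma$. Each edge of $Y$ projects to an edge of exactly one $Y_v$. We call $v$ its *direction* and give it the label of its projection. This labelling is $W_0$-invariant and satisfies the first condition.

To check the other two, let $x=(wW_\sigma,y)$ be a vertex of $Y$. The cubes at $x$ correspond bijectively to the cubes of $\Pi$ at $y$ whose directions, together with $\sigma$, form a clique. So distinct edges leaving $x$ have distinct labels.

Two edges at $x$ with the same direction $v$ span a square exactly when their projections to $Y_v$ do. If two edges at $x$ have directions $u\ne v$, then $\sigma\cup\{u\}$ and $\sigma\cup\{v\}$ are cliques, so the edges span a square exactly when $u$ and $v$ are adjacent. The labelling is therefore special.

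The action of $W_0$ on $Y$ is free. Indeed, if $g$ fixes $(P,y)$, then $\phi(g)=1$ because each $K_v$ acts freely. Since $\phi$ is injective on the stabiliser of $P$, we get $g=1$.

A special labelling restricts to a special labelling of any convex subcomplex. The subgroup $\Phi(Q)\cap W_0$ has finite index in $\Phi(Q)$, so it has finitely many orbits on $C$. It therefore acts freely and geometrically on $Y(C)$, preserving a special labelling. ∎

## 7. Limits of the hypotheses

Finiteness of $I$ cannot be dropped. Thompson's group $F$ is a trickle group on an infinite graph [BGP], and it is not residually finite.

For abelian factors, finite holonomy is exactly the right condition in Theorem B.

**Proposition 7.1.** *If every factor is finitely generated and abelian, the following are equivalent:*

1. *the holonomy is finite;*
2. *$Q$ is CAT(0);*
3. *$Q$ is virtually compact special.*

*Proof.* Finitely generated virtually abelian groups are CAT(0) and virtually compact special. So (1) implies (2) and (3), by Theorem B.

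Assume (2) or (3). Then some finite-index normal subgroup $Q'\le Q$ acts geometrically on a CAT(0) space. Fix $i$, and choose $m\ge1$ such that the subgroup $A$ of $m$-th powers in $G_i$ is free abelian and lies in $Q'$.

By the flat torus theorem [BH, II.7.1], translation length on $A$ is the restriction of a Euclidean norm on $A\otimes\mathbb R$. The group $Q'\cap N_Q(G_i)$ preserves translation length, so it has finite image in $\mathrm{Aut}(A)$. The restriction map $\mathrm{Aut}(G_i)\to\mathrm{Aut}(A)$ has finite kernel. Hence $N_Q(G_i)$ has finite image in $\mathrm{Aut}(G_i)$, and this image contains $\mathrm{Hol}(i)$. ∎

Finally, some properties of graph products fail even with trivial holonomy. Consider the trickle group
$$\langle a,b,t\mid ab=ba,\ tat^{-1}=b,\ tbt^{-1}=a\rangle.$$
Here $\langle t\rangle\cap a\langle t\rangle a^{-1}=\langle t^2\rangle$. This non-trivial subgroup contains no conjugate of a generator, by parity of the exponent sum. So an intersection of parabolic subgroups need not be parabolic, which answers [G25, Question 9.4] negatively.
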